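\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DR}{\mathbb{D}}
\newcommand{\DS}{\mathbb{D}_{S^3}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\eop}{\hfill$\diamondsuit$\medskip}

\begin{document}
\title{Sharp local energy decay and late-time tails of massive Dirac fields in the 5D Myers-Perry metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
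We determine the rate at which a Dirac field of mass $m>0$ decays locally outside a non-extreme 5-dimensional Myers-Perry black hole of mass $\mu/2$. The rate is $t^{-1-\sqrt{1-\mu m^2}}$, $t^{-1}(\log t)^{-2}$ or $t^{-1}$, according as $\mu m^2$ is less than, equal to or greater than $1$. It does not depend on the rotation of the black hole. It holds for compactly supported data of any positive Sobolev regularity, with no restriction on the angular modes. We compute the leading tail, which shows that the rate is generically attained. We also prove integrated local energy decay with a logarithmic loss, for data of arbitrary support.
\end{abstract}

\section{Introduction}

The black holes of Myers and Perry \cite{MP} extend the Kerr family to higher dimensions, and the dimension has a marked effect on massive fields. In four dimensions a massive particle can stay on a stable orbit, and the corresponding waves leave a bounded region very slowly. In five dimensions gravitational attraction falls off at the same rate as centrifugal repulsion, and there are no stable orbits \cite{No}. In this paper we work out the consequences for the Dirac equation.

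The 5D Myers-Perry metric is
\begin{equation}
\begin{split}
g={}&-dt^2+\frac{\Sigma r^2}{\Delta}dr^2+\Sigma\, d\theta^2+(r^2+a^2)\sin^2\theta\, d\varphi^2+(r^2+b^2)\cos^2\theta\, d\psi^2\\
&+\frac{\mu}{\Sigma}\big(dt-a\sin^2\theta\, d\varphi-b\cos^2\theta\, d\psi\big)^2,
\end{split}
\end{equation}
with
$$
\Pi=(r^2+a^2)(r^2+b^2),\qquad \Delta=\Pi-\mu r^2,\qquad \Sigma=r^2+a^2\cos^2\theta+b^2\sin^2\theta .
$$
We assume throughout that it is non-extreme, that is $\mu>(|a|+|b|)^2$. Then $\Delta=(r^2-r_-^2)(r^2-r_+^2)$ with $0\le r_-<r_+$. In the exterior region $r>r_+$, the Dirac equation with mass $m>0$ takes the form $i\partial_tu=\DR u$, where $\DR$ is self-adjoint on the space $\HH$ of square integrable spinors on $\Sigma_0=(r_+,\infty)\times S^3$.

Daud\'e and Kamran \cite{DK} proved by Mourre theory that $\DR$ has purely absolutely continuous spectrum, and hence that $\|\chi(r)e^{-it\DR}u\|\to0$ for every $\chi\in C_0^\infty((r_+,\infty))$ and $u\in\HH$. Wang \cite{Wa} gave a second proof of this decay through an integral representation of the propagator. Neither proof gives a rate, and we know of no rate in the literature, even for a single angular mode. Set
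\begin{equation}
\varrho(t)=\begin{cases}
t^{-1-\sqrt{1-\mu m^2}}, & \mu m^2<1,\\
t^{-1}(\log t)^{-2}, & \mu m^2=1,\\
t^{-1}, & \mu m^2>1.
\end{cases}
\end{equation}
For a compact set $\mathcal K\subset\Sigma_0$, let $H^s_{\mathcal K}$ be the space of $H^s$ spinors supported in $\mathcal K$. Our main result is

\begin{thm}\label{Main}
Let $\mu>(|a|+|b|)^2$, $m>0$ and $\chi\in C_0^\infty((r_+,\infty))$.
\begin{itemize}
\item[(i)] For all $u\in\HH$ for which the right-hand side is finite,
$$
\int_\R\|\chi e^{-it\DR}u\|^2\,dt\le C\,\big\|\log^{1/2}(2+|\DR|)\,u\big\|^2 .
$$
\item[(ii)] For every $s>0$ and every compact $\mathcal K$ there is a constant $C$ such that
$$
\|\chi e^{-it\DR}u\|\le C\varrho(|t|)\,\|u\|_{H^s},\qquad u\in H^s_{\mathcal K},\quad |t|\ge2 .
$$
\item[(iii)] Suppose that $\chi\neq0$ and that $\mathcal K$ has nonempty interior. Then for all $u$ outside a proper closed subspace of $H^s_{\mathcal K}$ of finite codimension,
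$$
\limsup_{t\to+\infty}\varrho(t)^{-1}\|\chi e^{-it\DR}u\|>0 .
$$
If $\mu m^2\le1$, the same holds with $\liminf$.
\end{itemize}
\end{thm}

Theorem \ref{Tails} below gives the leading term explicitly. When $\mu m^2>1$, it is a finite sum of terms $e^{\mp imt}t^{-1}$ multiplied by periodic functions of $\log t$. Some localization of the data is needed in (ii), since $\|\chi e^{-it\DR}\|=\sup|\chi|$ for all $t$. Some loss of regularity is to be expected from the trapped null geodesics \cite{Ra}, although we do not prove this. We do not treat the extreme case or the case $m=0$.

Let us compare with earlier work. In the Kerr-Newman metric, Finster, Kamran, Smoller and Yau \cite{FKSY} found the rate $t^{-5/6}$ for massive Dirac fields with finitely many angular modes. For Klein-Gordon fields on four-dimensional spherically symmetric black holes, the tails of individual modes were obtained in \cite{PSV} and polynomial decay of their sum in \cite{SV}. On 5D Myers-Perry black holes, the results we know of concern massless scalar waves. Local energy estimates for small $a,b$ are in \cite{LMTT}. Peters \cite{Pe} recently proved normal hyperbolicity of the trapped set in the whole non-extreme range and, assuming real mode stability, a Price law. Tails of massive scalar fields in higher dimensions have been studied formally and numerically in \cite{MR} and, for fields confined to a brane, in \cite{Du}, where a $t^{-1}$ tail is observed in five dimensions.

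The proof rests on Wu's separation of variables \cite{Wu} and has two parts. The first is a bound on the radial Green function and its derivatives, uniform in all the separation constants up to logarithms. The turning points are the roots of a cubic polynomial, so that there is at most one potential barrier and no well; compare \cite{No,Pe}. We then use Liouville-Green estimates \cite{Ol}, in the spirit of the work of Donninger, Schlag and Soffer \cite{DSS} on the Schwarzschild metric. As in \cite{FKSY}, the flux through the horizon prevents the Wronskian from vanishing, so no mode stability assumption is needed.

The second part concerns the thresholds $\omega=\pm m$, where the radial equation is of Bessel type at infinity. An operator identity on $S^3$ shows that the Bessel orders are exactly $\sqrt{N^2-\mu m^2}$, $N=1,2,\dots$, whatever the values of $a$ and $b$. The three regimes of $\varrho$ correspond to a real, zero or imaginary lowest order. Such threshold behaviour is known for Schr\"odinger operators: see \cite{Mu} for the rate $t^{-1}(\log t)^{-2}$, and \cite{SW} for imaginary orders.

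Section \ref{Eq} sets up the equation. Sections \ref{High} and \ref{Thr} contain the two parts just described. In Section \ref{Spec} we sum over the angular modes and prove Theorems \ref{Main} and \ref{Tails}. Appendix \ref{FC} contains a lemma on functional calculus.

\section{The Dirac equation in separated form}\label{Eq}

\subsection{The Hamiltonian}

We use the conventions of \cite{DK}: $\{\gamma^A,\gamma^B\}=2\eta^{AB}$, $\gamma^5=-i\gamma^0\gamma^1\gamma^2\gamma^3$, $\Gamma^0=i\gamma^0$, $\Gamma^j=-\gamma^0\gamma^j$ and $D=-i\partial$. The variable $x\in\R$ is defined by $dx/dr=\Pi/\Delta$ and $x-r\to0$ at infinity. For a frequency $\omega$ and azimuthal numbers $n,k$, put
\begin{equation}
w=\frac{r\sqrt\Delta}{\Pi},\qquad E=\omega-\frac{an}{r^2+a^2}-\frac{bk}{r^2+b^2},\qquad L=bn+ak-ab\,\omega .
\end{equation}
As $x\to-\infty$, we have $r-r_+\simeq e^{2\kappa_+x}$ and $w\simeq e^{\kappa_+x}$, where $\kappa_+>0$ is the surface gravity. Here $\simeq$ means that the ratio is bounded above and below. We write $E_+$ for the value of $E$ at $r_+$.

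The decay rate depends on the lower order terms of the equation, so we start from the formula of \cite[Section III C]{Wu}. Let $p^2=a^2\cos^2\theta+b^2\sin^2\theta$, and let $v$ be the Dirac spinor in Wu's frame multiplied by $\Delta^{1/4}\sqrt{r+ip\gamma^5}$. If $v$ is proportional to $e^{-i\omega t+in\varphi+ik\psi}$, that formula, multiplied by $i\gamma^0$, reads
\begin{equation}\label{WuEq}
\begin{split}
\Big\{&w^{-1}(\Gamma^1D_x-E)+\Gamma^0\Big(mr+\frac Lr\Big)+\frac{ab}2\Big(\frac1{r^2}+\frac1{p^2}\Big)\gamma^1+\Gamma^2\tilde D_\theta\\
&+\Gamma^3(\alpha\cos\vartheta-\beta\sin\vartheta)+\Gamma^5(\alpha\sin\vartheta+\beta\cos\vartheta-mp)\Big\}v=0 .
\end{split}
\end{equation}
Here $\tilde D_\theta=-i(\partial_\theta+\frac12\cot\theta-\frac12\tan\theta)$ and
$$
\alpha=\frac n{\sin\theta}-a\omega\sin\theta,\qquad \beta=\frac k{\cos\theta}-b\omega\cos\theta,\qquad (\cos\vartheta,\sin\vartheta)=\frac{(a\cos\theta,\,b\sin\theta)}p .
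$$
Substitute $v=e^{-\vartheta\Gamma^3\Gamma^5/2}u$. The last two terms become $\Gamma^3(\alpha-bm\sin\theta)+\Gamma^5(\beta-am\cos\theta)$. Since $d\vartheta/d\theta=ab/p^2$ and $\Gamma^2\Gamma^3\Gamma^5=i\gamma^1$, the derivative of the exponential cancels the term in $p^{-2}$. The resulting equation is smooth in $a,b$ and remains valid for $a=b=0$.

The matrices $\tau_j=\gamma^1\Gamma^j$, $j=2,3,5$, commute with $\Gamma^0,\Gamma^1,\gamma^1$. Moreover $\tau_2\tau_3=i\tau_5$ and $\Gamma^0\Gamma^1=i\gamma^1$. We may therefore write $\C^4=\C^2\otimes\C^2$ and let $(\Gamma^0,\Gamma^1,\gamma^1)$ act as the Pauli matrices $(\sigma_3,-\sigma_2,\sigma_1)$ on the first factor. On the second factor we take $\tau_2$ imaginary and $\tau_3,\tau_5$ real. Then
$$
\DS=\tau_2\tilde D_\theta+\frac{\tau_3}{\sin\theta}D_\varphi+\frac{\tau_5}{\cos\theta}D_\psi
$$
is the Dirac operator of the unit sphere, with $n,k\in\frac12+\Z$. The matrices $X_\varphi=\tau_3\sin\theta$ and $X_\psi=\tau_5\cos\theta$ are the Clifford multiplications by the smooth vector fields $\partial_\varphi$ and $\partial_\psi$. With $J=i\sigma_2$, the equation becomes $P(\omega)u=0$, where
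\begin{align}
P(\omega)&=J\partial_x+w\Big(\A(\omega)+\frac{ab}{2r^2}\Big)\sigma_1+w\Big(mr+\frac Lr\Big)\sigma_3-E,\\
\A(\omega)&=\DS-(a\omega+bm)X_\varphi-(b\omega+am)X_\psi ,
\end{align}
and $n,k$ now stand for $D_\varphi,D_\psi$.

We have $P(\omega)=P(0)-\omega\NN$, with
$$
\NN=1+w\Big((aX_\varphi+bX_\psi)\sigma_1+\frac{ab}r\sigma_3\Big),\qquad (\NN-1)^2\le1-\frac{r^4}\Pi .
$$
So $\NN$ is bounded and uniformly positive. The Dirac scalar product is $\langle u,v\rangle=\int_{\R\times S^3}u^*\NN v$, and $\DR=\NN^{-1}P(0)$. This is the Hamiltonian of \cite{DK} after a pointwise unitary change of frame. The evolution is a symmetric hyperbolic system with bounded speed of propagation on $\R\times S^3$.

Two antiunitary maps will shorten the proofs:
$$
\mathcal Cu=\bar u(x,\theta,-\varphi,-\psi),\qquad \mathcal Uu=\sigma_1\tau_5\,\bar u(x,\theta,-\varphi,\psi).
$$
The first commutes with $\DR$, so it suffices to consider $t>0$. The second satisfies
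\begin{equation}\label{Sym}
\mathcal UP_{a,b}(\omega)=-P_{-a,b}(-\bar\omega)\,\mathcal U,\qquad \mathcal U\A_{a,b}(\omega)=-\A_{-a,b}(-\bar\omega)\,\mathcal U,
\end{equation}
so it suffices to prove frequency estimates for $\re\omega\ge0$.

\subsection{The angular operator}

The operators $\A(\omega)$ form a holomorphic family with a fixed domain and compact resolvent. They are self-adjoint for real $\omega$ and commute with $D_\varphi,D_\psi$. By \cite[Theorem VII.3.9]{Ka}, there is an orthonormal basis of joint eigenvectors $e_l(\omega)$, with eigenvalues $\lambda_l(\omega),n_l,k_l$, each analytic near the real axis. A direct computation gives
\begin{equation}\label{Anti}
\{\DS,X_\varphi\}=2D_\varphi+X_\psi,\qquad \{\DS,X_\psi\}=2D_\psi+X_\varphi .
\end{equation}
We call a real quadruple $(\omega,\lambda,n,k)$, with $n,k\in\frac12+\Z$, \emph{admissible} if for some $\xi\in[0,1]$
\begin{equation}\label{Adm}
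|n-a\omega\xi|+|k-b\omega(1-\xi)|\le2|\lambda|+3+m(|a|+|b|).
\end{equation}

\begin{lemma}\label{Ang}
(a) If $\omega$ is real and $|\lambda-\lambda_l(\omega)|\le1$, then $(\omega,\lambda,n_l,k_l)$ is admissible.

(b) For each $l$ there is an integer $N_l\ge1$ such that
$$
\big(\lambda_l(m)-\tfrac12\big)^2+2m(a+b)(n_l+k_l)-m^2(a+b)^2=N_l^2 .
$$
Each integer $N\ge1$ occurs for exactly $2N^2$ values of $l$.
\end{lemma}
\pf Let $\xi$ be the expectation of $\sin^2\theta$ in the state $e_l(\omega)$. Taking the expectations of $\{\A,X_\varphi\}$ and $\{\A,X_\psi\}$ and using (\ref{Anti}), we find that $|n_l-(a\omega+bm)\xi|$ and $|k_l-(b\omega+am)(1-\xi)|$ are at most $|\lambda_l|+\frac12$. This gives (a).

Let $X=X_\varphi+X_\psi$. Then $X^2=1$, $\A(m)=\DS-m(a+b)X$ and $\{\DS-\frac12,X\}=2(D_\varphi+D_\psi)$. Hence
$$
\big(\A(m)-\tfrac12\big)^2+2m(a+b)(D_\varphi+D_\psi)-m^2(a+b)^2=\big(\DS-\tfrac12\big)^2 .
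$$
The eigenvalues of $\DS$ are $\pm(\frac32+j)$, $j\ge0$, with multiplicities $(j+1)(j+2)$ \cite{CH}. This gives (b). \eop

\subsection{The radial Green function}

Replacing $\A(\omega)$ by a number $\lambda$ gives the radial operator
$$
P=J\partial_x+\Lambda\sigma_1+M\sigma_3-E,\qquad \Lambda=w\Big(\lambda+\frac{ab}{2r^2}\Big),\qquad M=w\Big(mr+\frac Lr\Big).
$$
The equation $PY=0$ is
\begin{equation}\label{Rad}
Y'=\mathsf AY,\qquad \mathsf A=\begin{pmatrix}\Lambda&-(E+M)\\E-M&-\Lambda\end{pmatrix}.
\end{equation}
For real parameters it conserves the flux $\F(Y)=-2\im(\bar Y_1Y_2)$. The vectors $\mathsf e_\pm=(1,\mp i)^T/\sqrt2$ satisfy $\F(y_+\mathsf e_++y_-\mathsf e_-)=|y_+|^2-|y_-|^2$. Expanding in this basis gives
\begin{equation}\label{Flux}
|\det(Y,Z)|\ge\frac{|\F(Y)|\,|Z|}{2|Y|}\qquad\text{whenever }\F(Y)<0\le\F(Z).
\end{equation}

Put $\Upsilon=1+|\omega|+|\lambda|+|n|+|k|$. Near the horizon, $\mathsf A+E_+J=O(\Upsilon e^{\kappa_+x})$. The usual Volterra equation therefore has a solution
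\begin{equation}\label{Hor}
Y_-=e^{-iE_+x}\big(\mathsf e_-+O(\Upsilon e^{\kappa_+x})\big)\qquad\text{for }\Upsilon e^{\kappa_+x}\le1,
\end{equation}
holomorphic in $(\omega,\lambda)$ for $\im\omega>-\kappa_+/4$. For real parameters, $\F(Y_-)=-1$.

Near $x=\infty$ the coefficients are holomorphic in $1/x$. The function $\Lambda$ is odd, $E$ and $M$ are even, and
\begin{equation}\label{Inf}
\Lambda=\frac\lambda x+O\Big(\frac\Upsilon{x^3}\Big),\quad E=\omega-\frac{an+bk}{x^2}+O\Big(\frac\Upsilon{x^4}\Big),\quad M=m+\frac{2L-m(a^2+b^2+\mu)}{2x^2}+O\Big(\frac\Upsilon{x^4}\Big).
\end{equation}
Let $z=\sqrt{m^2-\omega^2}$, with $\re z>0$ for $\im\omega>0$, continued across $\R\setminus\{\pm m\}$. Infinity is an irregular singular point of rank one. By \cite[Chapter 7]{Ol}, there is a solution
$$
Y_+=e^{-zx}\big((\omega+m,z)^T+O(1/x)\big),\qquad |\arg(zx)|\le\pi,
$$
holomorphic in the parameters. Up to a factor, it is the only solution that decays along a ray on which $\re(zx)\to+\infty$. For real parameters, $\F(Y_+)\ge0$.

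By (\ref{Flux}), the Wronskian $W=\det(Y_-,Y_+)$ does not vanish for real $\lambda$ and real $\omega\ne\pm m$. So the Green function of $P$,
\begin{equation}
G(x,y)=G(y,x)^T=W^{-1}\,Y_-(x)Y_+(y)^T,\qquad x<y,
\end{equation}
is analytic in these parameters. We also write $G$ for the integral operator with this kernel.

\section{High frequency estimates}\label{High}

Put $d=\min(1,|\omega-m|,|\omega+m|)$. For a multi-index $\alpha$, write $\partial^\alpha=\partial_\omega^{\alpha_1}\partial_\lambda^{\alpha_2}$. We always take $\alpha_1\le2$ and $\alpha_2\le4$. This section proves

\begin{prop}\label{HF}
Let $\chi\in C_0^\infty(\R)$. There is $R_0$ such that, for admissible parameters with $\omega\neq\pm m$ and $h^{-1}:=|\omega|+|\lambda|\ge R_0$,
$$
\|\chi G\chi\|\le C\log(2+|\omega|),\qquad \|\chi\,\partial^\alpha G\,\chi\|\le C\,(\log h^{-1})^{|\alpha|+1}\,d^{-(\alpha_1-1)_+}.
$$
\end{prop}

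We may assume $\omega\ge0$. By (\ref{Adm}), the points $h(\omega,\lambda,n,k)$ stay in a compact set. So it is enough to fix an accumulation point $(\hat\omega,\hat\lambda,\hat n,\hat k)$ as $h\to0$, and to prove the estimates near it. From now on, constants may depend on this point, and ``$h$ small'' also means that $h(\omega,\lambda,n,k)$ is close to it. We write $\hat E,\hat E_+,\hat L$ for the limits of $hE,hE_+,hL$.

\subsection{Turning points}

\begin{lemma}\label{Turn}
(a) If $\hat\lambda=0$, then $\hat L=0$ and $\inf\hat E>0$.

(b) If $\hat\lambda\ne0$, let $Q=\hat E^2-w^2(\hat\lambda^2+\hat L^2/r^2)$. Near $+\infty$, $Q$ is positive if $\hat\omega\ne0$ and negative otherwise. Near $-\infty$, it is positive if $\hat E_+\ne0$ and negative otherwise. Counted with multiplicity, the number of zeros of $Q$ on $\R$ is $0$ or $2$ if $\hat\omega\hat E_+\ne0$, is $1$ if exactly one of $\hat\omega,\hat E_+$ vanishes, and is $0$ if both vanish. In particular, $\{Q<0\}$ is an interval, possibly empty.
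\end{lemma}
\pf In case (a), $\hat\omega=1$, and (\ref{Adm}) gives $\hat n=a\xi$, $\hat k=b(1-\xi)$. Hence $\hat L=0$ and
$$
\hat E=\frac{\xi r^2}{r^2+a^2}+\frac{(1-\xi)r^2}{r^2+b^2}.
$$
In case (b), $\Pi^2Q=(\Pi\hat E)^2-\Delta(\hat\lambda^2\rho+\hat L^2)$ is a polynomial in $\rho=r^2$. It vanishes at $\rho=0$, where $\Pi\hat E=-ab\hat L$ and $\Delta=a^2b^2$. Its quotient by $\rho$ is a cubic with leading coefficient $\hat\omega^2$ if $\hat\omega\ne0$, and a quadratic with leading coefficient $-\hat\lambda^2$ otherwise. At $\rho=r_+^2$ the quotient is positive if $\hat E_+\ne0$. If $\hat E_+=0$, it has a simple zero there with negative slope. The signs at the two ends fix the parity of the number of zeros in $(r_+^2,\infty)$, and the degree then gives the count. \eop

\subsection{The two ends}

We work on an interval $I=[x_-,x_+]$ containing the support of $\chi$. Here $x_-=-2\kappa_+^{-1}\log h^{-1}$, and $x_+$ is a large constant. The endpoints are held fixed when we differentiate in $\omega$ and $\lambda$. Let $\pi_\pm$ be the orthogonal projection of $\C^2$ onto the line through $Y_\pm(x_\pm)$.

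\begin{lemma}\label{Ends}
For $x_+$ large and then $h$ small, $|\partial^\alpha\pi_\pm|\le Cd^{-(\alpha_1-1)_+}$. If $\hat\omega>0$, then $\F(Y_+)\ge\frac12|Y_+(x_+)|^2$. If $\hat\omega=0$, the line through $Y_+(x_+)$ is within $O(h)$ of the eigenline of $\mathsf A(x_+)$ with negative eigenvalue.
\end{lemma}
\pf By (\ref{Hor}), $Y_-(x_-)$ is proportional to $\mathsf e_-+O(h)$ on a complex polydisc of fixed size. Cauchy's estimates give the bound for $\pi_-$.

For $\pi_+$ we work on the ray $x=x_++\ell e^{i\pi/4}$, $\ell\ge0$. Put $\mathsf p=|\lambda|/|x|+|z|$. Then $\mathsf p\ge c/(h|x|)$, because $|z|\simeq h^{-1}$ if $\hat\omega>0$ and $|\lambda|\simeq h^{-1}$ otherwise. The eigenvalues of $\mathsf A$ are $\pm\varkappa$, where by (\ref{Inf})
$$
\varkappa^2=\Lambda^2+M^2-E^2=z^2+\lambda^2x^{-2}+O\big(h^{-1}(\omega+m)|x|^{-2}+h^{-2}|x|^{-4}\big).
$$
We claim that one of the two square roots satisfies
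\begin{equation}\label{Gap}
\re(e^{i\pi/4}\varkappa)\ge c\,\mathsf p .
\end{equation}
If $\hat\omega>0$, this holds because $\varkappa^2=z^2(1+O(|x|^{-2}))$ and $z^2<0$. If $\hat\omega=0$, the error term is small compared with $|\lambda/x|^2$, the argument of $iz^2$ is $\pm\pi/2$, and that of $i\lambda^2x^{-2}$ lies in $(0,\pi/2]$. For $\ell\le x_+$ the term $i\lambda^2x^{-2}$ dominates. For $\ell\ge x_+$ its argument is at most $\pi/4$, so the two terms cannot cancel. In both ranges $|\varkappa|\simeq\mathsf p$ and $|\arg(i\varkappa^2)|\le2\pi/3$. This proves (\ref{Gap}).

Let $\varsigma=\mathsf p/(\mathsf p+\omega+m)$, so that $\varsigma\simeq1$ at $\ell=0$. Conjugation by $\operatorname{diag}(1,\varsigma)$ replaces the off-diagonal entries of $\mathsf A$ by $-(E+M)\varsigma$ and $(E-M)/\varsigma$. Using (\ref{Inf}), $|\omega-m|\le|z|$ and $h^{-1}\le C\mathsf p|x|$, we see that the conjugated matrix is $O(\mathsf p)$ and that its $\ell$-derivative is $O(\mathsf p/|x|)$. By (\ref{Gap}), it is diagonalized by a matrix $S(\ell)$ with $S,S^{-1}$ bounded and $S'=O(1/|x|)$. Write $Y=\operatorname{diag}(1,\varsigma)SZ$, with $Z_1$ corresponding to $-\varkappa$. Then $\zeta=Z_2/Z_1$ satisfies
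\begin{equation}\label{Ric}
\frac{d\zeta}{d\ell}=2e^{i\pi/4}\varkappa\,\zeta+\mathsf p\,(b_0+b_1\zeta+b_2\zeta^2),\qquad b_j=O\big((\mathsf p|x|)^{-1}\big)=O(h).
\end{equation}

Now replace $(\omega,\lambda)$ in $\mathsf A$ by complex values $(\omega',\lambda')$, keeping $\mathsf p,\varsigma,S,\varkappa$ unchanged. The $b_j$ become affine functions of $(\omega',\lambda')$, with
$$
|\partial_{\lambda'}b_j|\le Ch,\qquad |\partial_{\omega'}b_j|\le C\,\frac{\mathsf p+\omega+m}{\mathsf p^2}\le C\min\big(|\omega-m|^{-1},\,h|x|^2\big).
$$
Hence they are small on the polydisc $|\omega'-\omega|\le c_0d$, $|\lambda'-\lambda|\le1$, if $c_0$ is small. There, by (\ref{Gap}), the equation
$$
\zeta(\ell)=-\int_\ell^\infty\exp\Big(-2e^{i\pi/4}\int_\ell^{\ell'}\varkappa\Big)\,\mathsf p\,(b_0+b_1\zeta+b_2\zeta^2)\,d\ell'
$$
is a contraction on the unit ball of $L^\infty$. Its solution is holomorphic in $(\omega',\lambda')$ and is $O(h)$ at $(\omega,\lambda)$. The corresponding $Y$ decays exponentially along the ray, so it is a multiple of $Y_+$.

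The bounded function $\partial_{\omega'}\zeta$ solves the linearization of (\ref{Ric}), with a source $O(\mathsf p\,h|x|^2)$. Therefore
$$
|\partial_{\omega'}\zeta(0)|\le C\int_0^\infty e^{-c\int_0^\ell\mathsf p}\;\mathsf p\,|x|^2\,d\ell\le C,
$$
since $\mathsf p\ge c/(h|x|)$ gives $|x|^2\le x_+^2e^{\frac c2\int_0^\ell\mathsf p}$ for $h$ small. Cauchy's estimates for $\zeta(0)$ and $\partial_{\omega'}\zeta(0)$ give the bound for $\pi_+$.

Finally, $\zeta(0)=O(h)$ says that $Y_+(x_+)$ is within $O(h)$ of the eigenline of $\mathsf A(x_+)$ for $-\varkappa$. If $\hat\omega=0$, then $\varkappa(x_+)>0$. If $\hat\omega>0$ and $x_+$ is large, this line is close to $\C\mathsf e_+$. \eop

\subsection{Estimates for the Green function}

\begin{lemma}\label{Kernel}
For $h$ small there is a function $\W\ge1$ on $I$ such that $|G(x,y)|\le C\W(x)\W(y)$ and
$$
\W(x_\pm)\le C,\qquad \int_I\W^2\le C\log h^{-1},\qquad \int_{\operatorname{supp}\chi}\W^2\le C\log(2+\omega).
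$$
\end{lemma}
\pf We shall use twice the following fact: if $JY'=fHY$, with $H$ real symmetric and $f$ a real scalar, then $(Y^*HY)'=Y^*H'Y$.

Suppose first that $\hat\lambda=0$, and take $H=E-\Lambda\sigma_1-M\sigma_3$. By Lemma \ref{Turn}(a), $H\simeq h^{-1}$, and clearly $\int_I|H'|\le Ch^{-1}$. So all transfer matrices on $I$ are bounded. Step 4 below then applies with $\tilde y=Y$ and $\eta=\mathcal S=0$. From now on, $\hat\lambda\ne0$.

\smallskip
\emph{Step 1: Liouville-Green variables.} Write $M=\phi\cos\vartheta$ and $\Lambda=\phi\sin\vartheta$, with $\phi>0$. As functions of $r\in[r_+,r(x_+)]$, both $\vartheta$ and $\log(h\phi/w)$ are bounded with all their derivatives. Put $Y=e^{-\vartheta J/2}y$, $E_1=E-\vartheta'/2$ and $g=E_1/\phi$. Then (\ref{Rad}) becomes
\begin{equation}\label{yEq}
y_1'=-\phi(g+1)y_2,\qquad y_2'=\phi(g-1)y_1 .
\end{equation}
On compact sets, $h^2\phi^2(g^2-1)$ converges to $Q$ with all its derivatives. We set $y=\operatorname{diag}(e^\eta,e^{-\eta})\tilde y$, for a real function $\eta$ to be defined piecewise, and we take $\W=e^{|\eta|}$.

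Let $\mathsf R$ be a large constant. Where $g\neq\pm1$, put
$$
\mathsf q=\phi\,|g^2-1|^{1/2},\qquad \beta=-\frac{g'}{2\mathsf q\,(g^2-1)} .
$$
Call an interval \emph{regular} if $g\ne\pm1$ and $|\beta|\le C/\mathsf R$ on it, with $C$ independent of $\mathsf R$. On such an interval $\beta^2$ is a rational function of $r$ of bounded degree, so the total variation of $\beta$ is also $O(1/\mathsf R)$. There we choose $e^{4\eta}=|g+1|/|g-1|$, so that $\eta'=\mathsf q\beta$.

If $\pm g>1$, then $J\tilde y'=\pm\mathsf q(1\pm\beta\sigma_1)\tilde y$. By the fact above, the transfer matrices of $\tilde y$ are bounded.

If $|g|<1$, then $\tilde y'=-\mathsf q(\sigma_1+\beta\sigma_3)\tilde y$. A rotation through an angle $O(|\beta|)$ turns this matrix into $-\mathsf q\sqrt{1+\beta^2}\,\sigma_1+O(|\beta'|)$. By Gronwall's inequality, the transfer matrix from $x'$ back to $x<x'$ is
\begin{equation}\label{Bar}
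e^{\mathcal S\sigma_1}+O(e^{\mathcal S}/\mathsf R),\qquad \mathcal S=\int_x^{x'}\mathsf q\sqrt{1+\beta^2}.
\end{equation}

Call an interval \emph{transitional} if, for a constant $\eta$, the transfer matrices of $\tilde y$ on it are bounded by a constant depending on $\mathsf R$. In Steps 2 and 3 we divide $I$ into a bounded number of regular and transitional intervals, with bounded jumps of $\eta$.

\smallskip
\emph{Step 2: the compact part.} Fix $x_0$ to the left of the zeros of $Q$, and let $x_+$ lie to their right. On $[x_0,x_+]$ we have $\phi\simeq h^{-1}$, and $\beta=O(h)$ outside small fixed neighbourhoods $U$ of these zeros. On such a $U$, put $f=|g|-1$.

At a simple zero $|f'|\simeq1$, and we set $\delta=1$. At a double zero $f''\simeq1$ by Lemma \ref{Turn}, so that $f'^2\simeq f-\min_Uf$, and we set $\delta=\max(0,-\min_Uf)$. In both cases put
$$
\gamma=\mathsf R\,(h+h^{2/3}\delta^{1/3}).
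$$
Where $|f|\ge\gamma$ we have
$$
|\beta|\le Ch\,\frac{(|f|+\delta)^{1/2}}{|f|^{3/2}}\le C\Big(\frac h\gamma+\frac{h\delta^{1/2}}{\gamma^{3/2}}\Big)\le\frac C{\mathsf R}.
$$
The set $\{|f|\le\gamma\}$ consists of at most two intervals, of length $O(\gamma(\gamma+\delta)^{-1/2})$. On them we let $\eta$ be the constant with the sign of $g$ and $e^{4|\eta|}=1/\gamma$. The matrix of the system for $\tilde y$ is then $O(h^{-1}\gamma^{1/2})$. Its integral is $O(h^{-1}\gamma^{3/2}(\gamma+\delta)^{-1/2})$, which is bounded in terms of $\mathsf R$, as one sees by separating the cases $\delta\le h$ and $\delta>h$. So these intervals are transitional, and the jumps of $\eta$ at their ends are bounded.

On $U$ we have $\W^2\le C(|f|+h)^{-1/2}$. At a simple zero, the integral of this function is bounded. At a double zero it is $O(\log h^{-1})$, because $\{|f|\le\epsilon\}$ has measure $O(\epsilon^{1/2})$. A double zero can occur only if $\hat\omega>0$, and then $h^{-1}\simeq\omega$.

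\smallskip
\emph{Step 3: the horizon.} For $x\le x_0$ we have $\phi\simeq h^{-1}e^{\kappa_+x}$ and $\phi'/\phi=\kappa_++O(e^{2\kappa_+x})$, while $E_1-E_+$ and $E_1'$ are $O(h^{-1}e^{2\kappa_+x})$. Hence
\begin{equation}\label{gHor}
g'=-\big(\kappa_++O(e^{2\kappa_+x})\big)g+O(e^{\kappa_+x}).
\end{equation}
If $\hat E_+\ne0$, take $x_0$ so negative that $|g|\ge2$ and $|E_1|\simeq h^{-1}$ for $x\le x_0$. Then $\beta=O(1/E_1)=O(h)$, so $[x_-,x_0]$ is regular and $\eta$ is bounded on it.

If $\hat E_+=0$, take $x_0$ so negative that $|g(x_0)|\le\frac14$, and that (\ref{gHor}) gives $-|g|'\simeq|g|$ wherever $|g|\ge\frac12$. Then $U=\{x\le x_0:\frac12\le|g|\le2\}$ is empty or is an interval of bounded length. The function $|g|$ exceeds $2$ on its left and is less than $\frac12$ on its right. Choose $x_1\in(x_-,x_0)$ outside $U$ with $\mathsf R^2\le\phi(x_1)\le C\mathsf R^2$.

The interval $[x_-,x_1]$ is transitional with $\eta=0$, because the terms $\phi g$ in (\ref{yEq}) generate rotations and $\int_{x_-}^{x_1}\phi\le C\mathsf R^2$. On $[x_1,x_0]\setminus U$ we have $|\beta|\le C/\phi\le C/\mathsf R^2$, and $\eta$ is bounded. If $U$ lies to the right of $x_1$, we treat it as in Step 2 for a simple zero, with $h$ replaced by $1/\min_U\phi\le\mathsf R^{-2}$. This is allowed because then $\gamma\le2\mathsf R^{-1/3}<\frac12$.

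The three bounds on $\W$ now follow. Also, after merging adjacent regular intervals, at most one of them has $|g|<1$. This follows from Lemma \ref{Turn}(b), the convexity of $f$ near a double zero, and the monotonicity of $|g|$ just described. Call this interval $I_0$, and let $\mathcal S(x,x')$ be the integral in (\ref{Bar}) taken over $I_0\cap[x,x']$.

\smallskip
\emph{Step 4: conclusion.} Fix $\mathsf R$ so large that the error in (\ref{Bar}) is at most $e^{\mathcal S}/10$. All the changes of variables and transfer matrices lie in $SL_2(\R)$, so they preserve $\F$ and $W$. The transfer matrix of $\tilde y$ between $x$ and $x'$, jumps included, has norm $\simeq e^{\mathcal S(x,x')}$. Normalize $Y_+$ by $|Y_+(x_+)|=1$, and let $\tilde y_\pm$ correspond to $Y_\pm$. Then
$$
|\tilde y_-(x)|\le Ce^{\mathcal S(x_-,x)},\qquad |\tilde y_+(x)|\le Ce^{\mathcal S(x,x_+)}.
$$
We claim that $|\tilde y_+(x_-)|\ge ce^{\mathcal S(x_-,x_+)}$. If $\hat\omega>0$, then $\F(\tilde y_+)\ge\frac12$ by Lemma \ref{Ends}. So the real and imaginary parts of $\tilde y_+(x_+)$ form a bounded basis of $\R^2$ with determinant bounded away from zero. Hence $|T\tilde y_+(x_+)|\ge c\|T\|$ for every real matrix $T$, which gives the claim. If $\hat\omega=0$, then $x_+$ is the right end of $I_0$. By Lemma \ref{Ends}, $\tilde y_+(x_+)$ is within $O(h)$ of the line through $(1,1)^T$, and the claim follows from (\ref{Bar}).

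Applying (\ref{Flux}) at $x_-$ gives $|W|\ge ce^{\mathcal S(x_-,x_+)}$. Since $\mathcal S(x_-,x)+\mathcal S(y,x_+)\le\mathcal S(x_-,x_+)$ for $x<y$, the bound on $G$ follows. \eop

\noindent\textbf{Proof of Proposition \ref{HF}}. The first estimate follows from Lemma \ref{Kernel}, by taking the Hilbert-Schmidt norm. For the second, let $G$ and $\tilde G$ correspond to two values of $(\omega,\lambda)$. Green's formula on $I$ gives
$$
G(x,y)-\tilde G(x,y)=\int_IG(x,\cdot)(\tilde P-P)\tilde G(\cdot,y)+\big[G(x,\cdot)J\tilde G(\cdot,y)\big]_{x_-}^{x_+}.
$$
At $x_\pm$ we may replace $J$ by $\pi_\pm^TJ\tilde\pi_\pm$, and $\pi_\pm^TJ\pi_\pm=0$. So, for $\partial=\partial_\omega$ or $\partial_\lambda$,
$$
\partial G(x,y)=-\int_IG(x,\cdot)(\partial P)G(\cdot,y)-\sum_\pm\pm\,G(x,x_\pm)\,\pi_\pm^TJ(\partial\pi_\pm)\,G(x_\pm,y).
$$
This extends by continuity to the closed triangles $x\le y$ and $x\ge y$. The matrix $\partial P$ is bounded and independent of $(\omega,\lambda)$. By induction, using Lemmas \ref{Ends} and \ref{Kernel},
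$$
|\partial^\alpha G(x,y)|\le C(\log h^{-1})^{|\alpha|}\,d^{-(\alpha_1-1)_+}\,\W(x)\W(y).
$$
Taking the Hilbert-Schmidt norm again completes the proof. \eop

\section{The Green function near the thresholds}\label{Thr}

We now fix $l$ and study the Green function $G_l(\omega)$ with parameters $(\omega,\lambda_l(\omega),n_l,k_l)$, for $\omega$ near $m$. For large $|x|$, put $Y_1=(E+M)^{1/2}v$, so that $Y_2=(\Lambda Y_1-Y_1')/(E+M)$. By (\ref{Inf}), equation (\ref{Rad}) becomes
\begin{equation}\label{Bes}
v''=\Big(z^2+\frac{\nu^2-\frac14}{x^2}+V\Big)v,\qquad V=V_0(x)+O(|z|^2|x|^{-2}),
\end{equation}
where $V_0=O(x^{-4})$ is even and independent of $\omega$, and
$$
\nu^2=\big(\lambda_l(m)-\tfrac12\big)^2+2m(an_l+bk_l)+2m(bn_l+ak_l-abm)-m^2(a^2+b^2+\mu).
$$
By Lemma \ref{Ang}(b), this reduces to
\begin{equation}\label{Nu}
\nu^2=N_l^2-\mu m^2 .
\end{equation}
We take $\nu=\nu_l\ge0$ if $\nu^2\ge0$, and $\nu=-i|\nu|$ otherwise. Put $\nu_*=\min(\re\nu,1)$.

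At $\omega=m$, infinity is a regular singular point of (\ref{Bes}). There is a solution $v^-=x^{1/2-\nu}(1+O(x^{-2}))$. As a second solution we take
$$
v^+=x^{1/2+\nu}(1+O(x^{-2}))\quad(\nu\ne0,\ \re\nu<1),\qquad v^+=v^-\log x+O(x^{-3/2})\quad(\nu=0),
$$
and, if $\nu\ge1$, any solution $v^+\sim x^{1/2+\nu}$. The Wronskian $\mathsf w=v^-(v^+)'-(v^-)'v^+$ equals $2\nu$ if $\nu\ne0$, and $1$ if $\nu=0$.

Let $\Psi^\pm$ be the corresponding solutions of (\ref{Rad}), so that $\det(\Psi^-,\Psi^+)=-\mathsf w$. Let $Y_l$ be the horizon solution $Y_-$ at $\omega=m$. Define
$$
A=\det(Y_l,\Psi^-),\qquad B=\det(Y_l,\Psi^+),\qquad \mathsf g=\frac{\Gamma(-\nu)}{\Gamma(\nu)}\Big(\frac m2\Big)^\nu,
$$
and, with $\gamma_E$ denoting Euler's constant,
$$
\mathsf c(\omega)=\begin{cases}\mathsf g\,(m-\omega)^\nu,&\nu\ne0,\ \re\nu<1,\\
2\big(2\gamma_E+\log\frac{m(m-\omega)}2\big)^{-1},&\nu=0,\\
0,&\nu\ge1.\end{cases}
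$$
We work in the sector
$$
\Omega_\delta=\{0<|\omega-m|<\delta,\ -\pi-\delta\le\arg(m-\omega)\le\delta\},
$$
which contains an upper half-disc centred at $m$.

\begin{prop}\label{Threshold}
We have $A\ne0$, and $|B|<|A|$ if $\nu^2<0$. For $\delta$ small, $G_l$ extends to a bounded holomorphic function on $\Omega_\delta$. For every $\epsilon>0$, locally uniformly in $x,y$,
\begin{equation}\label{Exp}
G_l(\omega;x,y)=G_l^0(x,y)+\frac{\mathsf w\,\mathsf c(\omega)}{A\,(A+B\,\mathsf c(\omega))}\,Y_l(x)Y_l(y)^T+O\big(|\omega-m|^{\frac{1+\nu_*}2-\epsilon}\big),
\end{equation}
where $G_l^0$ does not depend on $\omega$.
\end{prop}
\pf We write $\tilde O$ for bounds that hold up to a power of $|\log|z||$. We work on the ray $\arg x=\pi/4$, $|x|\ge x_0$, with $x_0$ large. On it, $|\arg(zx)|\le\pi/4+\delta$. Let $v_z$ be the multiple of $\sqrt x\,K_\nu(zx)$ whose expansion for $|zx|\le1$ contains $x^{1/2-\nu}$ with coefficient $1$. The series for $K_\nu$ gives
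\begin{equation}\label{Kexp}
v_z=x^{1/2-\nu}\big(1+\tilde O(|zx|^2)\big)+\mathsf c\,x^{1/2+\nu},\qquad |zx|\le1,
\end{equation}
where $x^{1/2+\nu}$ is to be read as $x^{1/2}\log x$ if $\nu=0$. Here we used $z^2=2m(m-\omega)(1+O(|z|^2))$.

The solution of (\ref{Bes}) that decays along the ray satisfies
$$
v(x)=v_z(x)+\int_x^\infty\sqrt{xy}\,\big(K_\nu(zx)I_\nu(zy)-I_\nu(zx)K_\nu(zy)\big)V(y)v(y)\,dy .
$$
Put $\varpi(x)=|x|^{1/2-\re\nu}$ for $|zx|\le1$, and $\varpi(x)=|z|^{\re\nu-1/2}e^{-\re(zx)}$ for $|zx|>1$. By the standard bounds on Bessel functions, $|v_z|\le C\varpi$, and the factor in front of $Vv$ is bounded by
$$
C\,(1+\log|y/x|)\min(|y|,|z|^{-1})\,\varpi(x)/\varpi(y).
$$
Iteration therefore converges, and gives
$$
v-v_z=\varpi\cdot\big(O(|x|^{-2})+\tilde O(|z|^2)\big),\qquad |zx|\le1,
$$
with the same bound for $x(v-v_z)'$. At the point $x_1=e^{i\pi/4}|z|^{-1/2}$, this and (\ref{Kexp}) yield
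\begin{equation}\label{Match}
v-v^--\mathsf cv^+=\tilde O\big(|z|\,|x_1|^{1/2-\re\nu}\big),
\end{equation}
and likewise for $x$ times the derivative.

Define $\alpha_\pm(x)$ by $(v,v')=\sum_\pm\alpha_\pm\,(v^\pm,(v^\pm)')$. These are Wronskians of $v$ with $v^\mp$, divided by $\pm\mathsf w$. By (\ref{Match}),
$$
\alpha_-(x_1)=1+\tilde O(|z|),\qquad \alpha_+(x_1)=\mathsf c+\tilde O(|z|^{1+\re\nu}).
$$
The equations for $v$ and $v^\pm$ differ by a potential $O(|z|^2)$. Hence $\alpha_-'=\tilde O(|z|^2|x|)$ and $\alpha_+'=\tilde O(|z|^2|x|^{1-2\re\nu})$ for $|x|\le|x_1|$. Integrating back to $|x|=x_0$, we find there
$$
\alpha_+/\alpha_-=\mathsf c+\tilde O(|z|^{1+\nu_*}).
$$
On compact sets, the coefficients of (\ref{Rad}) differ from their values at $\omega=m$ by $O(|z|^2)$. So, locally uniformly on the real line, $Y_+$ is proportional to $\Psi^-+\mathsf c\Psi^++\tilde O(|z|^{1+\nu_*})$, and $Y_-=Y_l+O(|z|^2)$.

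It remains to bound $A+B\mathsf c$ from below. If $\nu\ge0$, then $\Psi^-$ is real, so $A\neq0$ by (\ref{Flux}), and $\mathsf c\to0$ as $\omega\to m$. If $\nu^2<0$, then $\Psi^+=\overline{\Psi^-}$ and $\F(\Psi^-)=2|\nu|$. The identity
\begin{equation}\label{Three}
A\Psi^+-B\Psi^-=\mathsf wY_l
\end{equation}
and $\F(Y_l)=-1$ then give $|A|^2-|B|^2=2|\nu|>0$. Also $|\mathsf c|\le e^{|\nu|\delta}$ on $\Omega_\delta$. So $|B\mathsf c/A|$ stays below a constant less than $1$ if $\delta$ is small.

In all cases, up to the stated error and for $x<y$,
$$
G_l(\omega;x,y)=\frac{Y_l(x)\,(\Psi^-+\mathsf c\Psi^+)(y)^T}{A+B\mathsf c}.
$$
Subtracting $G^0_l=A^{-1}Y_l(x)\Psi^-(y)^T$ and using (\ref{Three}), which holds for every $\nu$, we obtain (\ref{Exp}). \eop

By (\ref{Sym}), the same description holds at $\omega=-m$. The orders (\ref{Nu}) are the same there, since they do not involve $a$.

\section{Spectral properties and decay}\label{Spec}

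\subsection{The resolvent on the real axis}

For real $\omega\ne\pm m$, define
$$
\G(\omega)=\sum_lG_l(\omega)\otimes e_l(\omega)e_l(\omega)^* .
$$
For $\omega$ near $m$, we split this as $\G^{\rm lo}+\G^{\rm hi}$, according as $|\lambda_l(m)|<R_1$ or $|\lambda_l(m)|>R_1$. We choose $R_1>R_0+2$ such that $\pm R_1$ are not eigenvalues of $\A(m)$, and such that $\nu_l\ge1$ for all terms of $\G^{\rm hi}$. The sum $\G^{\rm lo}$ is finite.

\begin{prop}\label{Res}
Let $\chi\in C_0^\infty(\R)$, $\epsilon>0$ and $j\le2$.
\begin{itemize}
\item[(a)] $\|\chi\G(\omega)\chi\|\le C\log(2+|\omega|)$ for all real $\omega\ne\pm m$.
\item[(b)] If $\omega$ stays away from $\pm m$, then $\|\partial_\omega^j\chi\G(\omega)\chi\langle\DS\rangle^{-\epsilon}\|\le C\log^7(2+|\omega|)$.
\item[(c)] Near $m$, the function $\chi\G^{\rm hi}(\omega)\chi\langle\DS\rangle^{-\epsilon}$ is continuous, and its $j$-th derivative is $O(d^{-(j-1)_+})$.
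\item[(d)] Let $F(\omega)$ be an entire $\HH$-valued function whose values are supported in a fixed compact set. Then the boundary value of $\chi(\DR-\omega)^{-1}F(\omega)$ from the upper half-plane, in the sense of distributions, is $\chi\G(\omega)\NN F(\omega)$.
\end{itemize}
\end{prop}
\pf (a) The sum defining $\G$ is orthogonal. The terms with $|\omega|+|\lambda_l|\ge R_0$ are covered by Lemma \ref{Ang}(a) and Proposition \ref{HF}. The others involve a bounded range of $\omega$ and finitely many $l$. They are bounded by Proposition \ref{Threshold} near $\pm m$, and by continuity elsewhere.

(b) Away from $\pm m$, the derivative bounds of Proposition \ref{HF} extend by compactness to all admissible parameters, with $\log(2+|\omega|+|\lambda|)$ in place of $\log h^{-1}$. We restrict to one azimuthal mode $(n,k)$; the constants will not depend on it. Fix $\omega_0$ and $\Upsilon\ge2+|\omega_0|$. Choose a cut-off $\Theta(\lambda)$ with universally bounded derivatives, equal to $1$ within distance $\frac14$ of the spectrum of $\A(\omega_0)$ on this mode, and vanishing at distance greater than $\frac12$. Put
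$$
f(\omega,\lambda)=\Theta(\lambda)\,(1+\lambda^2/\Upsilon^2)^{-1}\,\chi G\chi .
$$
For $\omega$ near $\omega_0$, Lemma \ref{Ang}(a) shows that $\|\partial^\alpha f\|\le C\log^7\Upsilon$, and
$$
\chi\G(\omega)\chi=f(\omega,\A(\omega))\,\big(1+\A(\omega)^2/\Upsilon^2\big).
$$
By Lemma \ref{HS}, the first factor and its first two derivatives are $O(\log^7\Upsilon)$. The second factor and its derivatives are bounded on the range of $\mathbf 1_{|\DS|\le\Upsilon}$. Hence
$$
\big\|\partial_\omega^j\chi\G(\omega_0)\chi\,\mathbf 1_{|\DS|\le\Upsilon}\big\|\le C\log^7\Upsilon .
$$
Taking $\Upsilon=2^q(2+|\omega_0|)$, $q\ge0$, and summing over the dyadic spectral pieces of $\DS$ gives (b).

(c) For $\omega$ near $m$, the spectrum of $\A(\omega)$ stays away from $\pm R_1$. We repeat the argument for (b), multiplying $\Theta$ by a fixed cut-off that selects the eigenvalues with $|\lambda|>R_1$. Proposition \ref{HF} gives the bounds on the derivatives. In particular, both one-sided limits at $m$ exist. They agree because each $G_l$ with $\nu_l\ge1$ is continuous at $m$, by (\ref{Exp}).

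(d) For $\im\omega>0$ let $U(\omega)=(\DR-\omega)^{-1}F(\omega)$, so that $P(\omega)U=\NN F$. Fix $l$, and let $\omega$ be close to a bounded part of the real axis. Since $\A(\omega)^*=\A(\bar\omega)$, the function $e_l(\bar\omega)^*U(\omega)$ of $x$ solves the radial equation with source $e_l(\bar\omega)^*\NN F$. It is square integrable, and $Y_\pm$ span the solutions that are square integrable at $\pm\infty$. Therefore
$$
e_l(\bar\omega)^*U(\omega)=G_l(\omega)\,e_l(\bar\omega)^*\NN F(\omega).
$$
The right-hand side converges boundedly as $\im\omega\to0$, also near $\pm m$ by Proposition \ref{Threshold}. Since $\|U(\omega)\|\le C/\im\omega$ locally, the distributions $U(\cdot+i\epsilon)$ converge as $\epsilon\to0$ and are uniformly of order at most $2$. As $e_l(\cdot-i\epsilon)\to e_l$ in $C^2$, the identity in (d) holds on test functions of the form $\phi(\omega,x)e_l(\omega)$.

Finite sums of these are dense for the $C^2$ topology. Indeed, let $\Theta\in C_0^\infty(\R)$ equal $1$ near $0$, and let $\phi$ be any test function. Then $\Theta(\A(\omega)/R)\phi(\omega)$ is such a sum. It converges to $\phi$ in $C^2$ as $R\to\infty$, because the $\omega$-derivatives of $\Theta(\A(\omega)/R)$ are $O(1/R)$ by Lemma \ref{HS}. \eop

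\subsection{Local energy decay I}

\noindent\textbf{Proof of Theorem \ref{Main}(i)}. By Stone's formula and Proposition \ref{Res}(a) and (d), the spectral measure of $\chi v$ has a density bounded by $C\log(2+|\omega|)\|v\|^2$, for every $v\in\HH$. Thus $T=\chi\log^{-1/2}(2+|\DR|)$ satisfies $\|\mathbf 1_I(\DR)T^*\|^2\le C|I|$ for all intervals $I$. By Kato's theorem on smooth operators \cite[Theorem XIII.25]{RS}, this is equivalent to $\int\|Te^{-it\DR}v\|^2dt\le C\|v\|^2$ for all $v$. \eop

Since the vectors $\chi v$ are dense as $\chi$ and $v$ vary, this argument also recovers the absolute continuity proved in \cite{DK}.

\subsection{Local energy decay II}

We can now describe the tail. Put
$$
\Phi_l=Y_l\otimes e_l(m),\qquad \Phi_l^\sharp=\overline{Y_l}\otimes e_l(m).
$$
Both solve $P(m)\Phi=0$. They are not in $\HH$, but they can be paired with compactly supported spinors. Call $l$ \emph{dominant} if $N_l=1$ or $N_l^2<\mu m^2$. There are finitely many dominant indices, and exactly two if $\mu m^2\le1$. With $\nu,A,B,\mathsf g$ as in Section \ref{Thr}, define for these indices
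\begin{equation}\label{fl}
f_l(t)=\begin{cases}
\displaystyle-\frac{2i\nu\,(m/2)^\nu e^{-i\pi\nu/2}}{A^2\,\Gamma(\nu)}\;t^{-1-\nu},&0<\nu<1,\\[10pt]
\displaystyle-\frac{2i}{A^2}\;t^{-1}(\log t)^{-2},&\nu=0,\\[10pt]
\displaystyle-\frac{2i\nu}{A^2\,t}\sum_{j\ge1}\Big(-\frac BA\Big)^{j-1}\frac{\mathsf g^je^{-i\pi j\nu/2}}{\Gamma(-j\nu)}\;t^{-j\nu},&\nu^2<0.
\end{cases}
\end{equation}
In the last case the $j$-th term is $O(j^{1/2}|B/A|^{j-1})$, by Stirling's formula. So $tf_l(t)$ is a nonzero periodic function of $\log t$, with period $2\pi/|\nu|$. Finally, put
$$
\mathcal T^+_{a,b}(t)u=e^{-imt}\sum_{l\ \rm dominant}f_l(t)\,\langle\Phi_l^\sharp,u\rangle\,\Phi_l,\qquad \mathcal T^-_{a,b}(t)=\mathcal U\,\mathcal T^+_{-a,b}(t)\,\mathcal U .
$$

\begin{thm}\label{Tails}
Let $s>0$, $\chi\in C_0^\infty(\R)$ and let $\mathcal K$ be compact. For $u\in H^s_{\mathcal K}$ and $t\ge2$,
$$
\big\|\chi\big(e^{-it\DR}-\mathcal T^+(t)-\mathcal T^-(t)\big)u\big\|\le C\varrho_1(t)\,\|u\|_{H^s}.
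$$
If $\mu m^2<1$, we may take $\varrho_1=t^{-1-\nu-\delta}$, where $\nu=\sqrt{1-\mu m^2}$ and $\delta<\min(\nu,\frac{1-\nu}2)$. If $\mu m^2=1$, we may take $\varrho_1=t^{-1}(\log t)^{-3}$. If $\mu m^2>1$, we may take $\varrho_1=t^{-1}(\log t)^{-2}$.
\end{thm}
\pf We may assume $s\le1$ and $\|u\|_{H^s}=1$. Let $\iota(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put
$$
v=\iota(t)\,e^{-it\DR}u,\qquad F=\iota'(t)\,e^{-it\DR}u,
$$
so that $(i\partial_t-\DR)v=iF$. By finite speed of propagation, $F$ is supported in a fixed compact subset of space-time. It is bounded in $H^s$ there: this is the usual energy estimate for $s=0$ and $s=1$, and follows by interpolation in between. Let $\hat F(\omega)=\int e^{it\omega}F\,dt$. By Proposition \ref{Res}(d), for every cut-off $\chi$,
\begin{equation}\label{Rep}
\chi v(t)=\frac1{2\pi i}\int_\R e^{-it\omega}\,\chi\G(\omega)\NN\hat F(\omega)\,d\omega
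\end{equation}
in the sense of distributions. Let $\Theta_0(\omega)$ be a smooth cut-off, equal to $1$ near $\pm m$ and supported in a small neighbourhood of these points. We estimate three contributions to (\ref{Rep}).

\smallskip
\emph{Frequencies away from the thresholds.} Let $v_1=(1-\Theta_0(i\partial_t))v$, and let $\tilde\chi$ be a cut-off equal to $1$ on the support of $\chi$. The functions $\langle\omega\rangle^{s/2}\langle\DS\rangle^{s/2}\partial_\omega^j\NN\hat F$, $j\le2$, are bounded in $L^2$. So Proposition \ref{Res}(b) and Plancherel's theorem give
$$
\int_\R\langle t\rangle^4\|\tilde\chi v_1(t)\|^2\,dt\le C .
$$
Moreover $(i\partial_t-\DR)v_1=i(1-\Theta_0(i\partial_t))F$ is $O(t^{-\infty})$ in $\HH$, and $[\DR,\chi^2]$ is a bounded multiplication operator. Hence
$$
\frac d{dt}\|\chi v_1\|^2\le C\|\tilde\chi v_1\|^2+O(t^{-\infty}).
$$
Integrating from $t'$ to $t$ and averaging over $t'\in[t-1,t]$, we obtain $\|\chi v_1(t)\|\le Ct^{-2}$.

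\smallskip
\emph{Large angular eigenvalues near $m$.} By Proposition \ref{Res}(c), the function $\Theta_0\chi\G^{\rm hi}\NN\hat F$ is continuous near $m$, with bounded first derivative and with second derivative $O(1/d)$. We integrate by parts once, and a second time in the region $d\ge1/t$. This shows that its contribution is $O(t^{-2}\log t)$.

\smallskip
\emph{Small angular eigenvalues near $m$.} Each of the finitely many terms
$$
\chi G_l(\omega)\otimes e_l(\omega)e_l(\bar\omega)^*\,\NN\hat F(\omega)
$$
is bounded and holomorphic in $\Omega_\delta$. Using an almost analytic extension of $\Theta_0$, we rotate the two halves of the real axis at $m$ downwards, onto the rays $\arg(m-\omega)=\delta$ and $\arg(m-\omega)=-\pi-\delta$. The error is $O(t^{-\infty})$. Call the new contour $\mathcal L$. On it $|e^{-it\omega}|\le e^{-ct|\omega-m|}$, so a term that is $O(|\omega-m|^\alpha)$ contributes $O(t^{-1-\alpha})$.

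We may therefore replace $e_l$ and $\hat F$ by their values at $m$, at a cost $O(t^{-2})$. Since $P(m)\Phi_l^\sharp=0$, finite speed of propagation gives $\langle\Phi_l^\sharp,e^{-it\DR}u\rangle=e^{-imt}\langle\Phi_l^\sharp,u\rangle$. Hence $\langle\Phi_l^\sharp,\hat F(m)\rangle=\langle\Phi_l^\sharp,u\rangle$.

Now insert (\ref{Exp}). The constant term contributes $O(t^{-\infty})$, and the remainder contributes $O(t^{-(3+\nu_*)/2+\epsilon})$. The middle term contributes $\langle\Phi_l^\sharp,u\rangle\,\chi\Phi_l$ multiplied by
\begin{equation}\label{Int}
\frac{\mathsf w}{2\pi iA^2}\int_{\mathcal L}e^{-it\omega}\,\frac{\mathsf c}{1+B\mathsf c/A}\,d\omega ,
\end{equation}
with $\mathcal L$ cut off at a fixed distance from $m$. We evaluate this with Hankel's formula. For the full rays and $\re\alpha>-1$, it reads
\begin{equation}\label{Han}
\frac1{2\pi i}\int_{\mathcal L}e^{-it\omega}(m-\omega)^\alpha\,d\omega=-i\,e^{-imt}\,\frac{e^{-i\pi\alpha/2}}{\Gamma(-\alpha)}\,t^{-1-\alpha},
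\end{equation}
and cutting off the rays changes it by an exponentially small amount.

If $\nu\ge1$, the integral (\ref{Int}) vanishes. If $0<\nu<1$, the fraction in it is $\mathsf c+O(|\omega-m|^{2\nu})$, so (\ref{Int}) equals $e^{-imt}f_l(t)+O(t^{-1-2\nu})$. If $\nu^2<0$, the geometric series in $B\mathsf c/A$ converges uniformly on the full rays, and termwise integration gives $e^{-imt}f_l(t)$.

If $\nu=0$, the fraction is $2/(y-\log t)$, where $y=\log(t(m-\omega))+C_1$ for a constant $C_1$. Its denominator is bounded away from zero on the contour, so
$$
\frac2{y-\log t}=-\frac2{\log t}-\frac{2y}{(\log t)^2}+O\Big(\frac{1+|y|^3}{(\log t)^3}\Big).
$$
Constants contribute $O(t^{-\infty})$. Differentiating (\ref{Han}) at $\alpha=0$ shows that $\log(m-\omega)$ contributes $ie^{-imt}t^{-1}$. Hence (\ref{Int}) equals $e^{-imt}f_l(t)+O(t^{-1}(\log t)^{-3})$.

By (\ref{Nu}), an index that is not dominant has $\nu_l\ge\sqrt3$ if $\mu m^2\le1$, and $\nu_l\ge0$ if $\mu m^2>1$. Its contribution is thus $O(\varrho_1)$, as are all the errors above. So the threshold $m$ contributes $\chi\mathcal T^+(t)u+O(\varrho_1)$. By (\ref{Sym}), the threshold $-m$ contributes $\chi\mathcal T^-(t)u+O(\varrho_1)$. \eop

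\noindent\textbf{Proof of Theorem \ref{Main}(ii) and (iii)}. Part (ii) follows from Theorem \ref{Tails}, since $f_l=O(\varrho)$ and $\varrho_1=o(\varrho)$.

For (iii), write
$$
(\mathcal T^++\mathcal T^-)(t)u=\sum_{\pm,l}e^{\mp imt}f_l^\pm(t)\,c_l^\pm(u)\,\Phi_l^\pm ,
$$
where the $c_l^\pm$ are finitely many continuous linear forms on $H^s_{\mathcal K}$. None of them is zero, because $Y_l$ and $e_l(m)$ solve linear ordinary differential systems and so cannot vanish on an open set. The spinors $\Phi_l^\pm$ are linearly independent on every slab $x_1<x<x_2$. Indeed, those with the same sign have orthogonal angular parts, and $\DR\Phi_l^\pm=\pm m\Phi_l^\pm$ locally. Therefore
$$
\|\chi e^{-it\DR}u\|\ge c\sum_{\pm,l}|f_l^\pm(t)|\,|c_l^\pm(u)|-C\varrho_1(t)\|u\|_{H^s}.
$$
By (\ref{fl}), $|f_l^\pm|/\varrho$ is a positive constant if $\mu m^2\le1$, and a nonzero periodic function of $\log t$ otherwise. This proves (iii) for every $u$ outside the common kernel of the $c_l^\pm$. \eop

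\appendix
\section{Derivatives in the functional calculus}\label{FC}

The following estimate is a variant of a standard use of the Helffer-Sj\"ostrand formula \cite{Da}. It lets us differentiate functions of $\A(\omega)$ without any information on the gaps between its eigenvalues. If $A$ is self-adjoint with discrete spectrum and eigenprojections $\Pi_\lambda$, and $f$ takes values in the bounded operators on another Hilbert space, we put $f(A)=\sum_\lambda f(\lambda)\otimes\Pi_\lambda$.

\begin{lemma}\label{HS}
Let $B$ be bounded and self-adjoint. Let $f$ be of class $C^4$, with $\|f^{(j)}(\lambda)\|=O(\langle\lambda\rangle^{-3/2})$ for $j\le4$. Then $\omega\mapsto f(A+\omega B)$ is of class $C^2$ in norm, and
$$
\|\partial_\omega^qf(A+\omega B)\|\le C\,\|B\|^q\,\max_{j\le4}\,\sup_\lambda\|f^{(j)}(\lambda)\|,\qquad q\le2,
$$
with an absolute constant $C$. If $f$ also depends on $\omega$ in a $C^2$ way, with locally uniform decay, the Leibniz rule applies.
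\end{lemma}
\pf The case $q=0$ follows from orthogonality. Let $\|f\|_4$ be the maximum on the right-hand side. Put
$$
\tilde f(x+iy)=\Theta(y)\sum_{j\le3}f^{(j)}(x)\frac{(iy)^j}{j!},
$$
where $\Theta\in C_0^\infty((-1,1))$ equals $1$ near $0$. Then $\|\bar\partial\tilde f\|\le C|y|^3\|f\|_4$. With $\mathcal R=(A+\omega B-x-iy)^{-1}$, the Helffer-Sj\"ostrand formula gives
$$
\partial_\omega^qf(A+\omega B)=\frac{(-1)^qq!}\pi\int\bar\partial\tilde f\otimes\mathcal R(B\mathcal R)^q\,dx\,dy .
$$
For $q\le2$ the integral converges in norm, by the decay of $f$. This justifies both the differentiation and the last assertion. By the spectral theorem, $\int\|\mathcal Ru\|^2dx=\pi\|u\|^2/|y|$. For $q=1,2$ we pair the integral with two vectors $u,v$, and apply the Cauchy-Schwarz inequality in $x$ to the two outer resolvents. The result is at most
$$
C\,\|f\|_4\,\|B\|^q\,\|u\|\,\|v\|\int_{-1}^1|y|^{3-q}\,dy .
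$$
This proves the lemma. \eop

\end{document}
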